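# Local excitations in Bethe lattice spin glasses: linear growth and a cubic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth of the energy of the cheapest connected excitation of $n$ spins containing a given site, for the Gaussian spin glass on a Cayley tree. Numerical work of Krzakala and Parisi indicated that this energy saturates throughout the spin glass phase. We prove instead that its mean is of order $1+|\lambda-1|^3n$, where $\lambda$ is the eigenvalue that locates the de Almeida–Thouless point. We also prove that $\lambda>1$ in zero field, for every connectivity. The energy is therefore linear in $n$ in zero field, and is bounded only at the critical point. On random regular graphs we show that the mean energy stays away from zero, and that it is $o(n)$ if near ground states exist at arbitrarily small distances.

---

The local stability of a spin glass ground state can be measured by its minimal energy clusters (MEC), introduced by Lamarcq, Bouchaud, Martin and Mézard [1]. One fixes a site and flips the connected set of $n$ spins containing it that costs the least energy. We call this cost $E(n)$, and write $\bar E(n)$ for its disorder average. The local exponent is defined by $\bar E(n)\sim n^{\theta_l}$, with the thermodynamic limit taken first.

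Krzakala and Parisi [2] measured $\bar E(n)$ in diluted mean field models. Their most accurate data, on a Cayley tree with frozen random boundary spins, were fitted by a constant plus a correction $n^{-2/3}$. They considered a later increase unlikely, regarded the tree as an upper bound for random graphs, and concluded that $\theta_l=0$ in the whole spin glass phase.

Related problems have been studied since. Pagnani, Parisi and Ratiéville [3] extended the cavity method [4] to a system coupled to its own ground state. Parisi, Ricci-Tersenghi and Rizzo [5] analysed the integral equation for the de Almeida–Thouless (dAT) line down to zero temperature. Rigorous work covers ground states on trees [6], large excitations and critical droplets [7], and the free energy of diluted models [8]. To our knowledge, none of it determines the growth of $E(n)$.

We solve this problem on the tree. The mean energy is of order $1+|\lambda-1|^3n$, uniformly in $n$ and in bounded fields, where $\lambda=1$ is the dAT condition. For the zero field tree of [2] this gives $\theta_l=1$ rather than $0$. We then turn to random regular graphs, where we prove $\theta_l\ge0$ and a conditional form of the link, proposed in [2], between cheap clusters and continuous replica symmetry breaking (RSB).

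## The model on a Cayley tree

Fix $k\ge2$. The centre $o$ has $k+1$ children and every other vertex has $k$, down to shell $L$. The parent of $v$ is $v^-$, and

$$H=-\sum_{v\ne o}J_v\sigma_v\sigma_{v^-}-\sum_vB_v\sigma_v .$$

The $J_v$ are independent standard Gaussians, with density $\rho$. The interior fields $B_v$ are independent, with a symmetric law $\pi$ of second moment at most $B_0^2$. By a gauge transformation, a uniform field $B$ is the case $\pi=(\delta_B+\delta_{-B})/2$. The last shell carries independent symmetric boundary fields $h_v$. Frozen spins correspond to $h_v=\pm\infty$.

Minimizing shell by shell gives the cavity fields and the ground state:

$$u_v=\operatorname{sgn}(J_vh_v)\min(|J_v|,|h_v|),\qquad h_v=B_v+\sum_{i^-=v}u_i, \tag{1}$$

$$\sigma_o=\operatorname{sgn}h_o,\qquad \sigma_v=\operatorname{sgn}(h_v+J_v\sigma_{v^-}). \tag{2}$$

Put $p(x)=P(|J|>|x|)$. The densities $f$ of $h$ and $q$ of $u$ are stationary under (1) when

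$$f=\pi*q^{*k},\qquad q=pf+r,\qquad r(x)=\rho(x)\int_{|y|>|x|}f(y)\,dy. \tag{3}$$

A *cavity solution* is an even probability density $q\in L^2$ satisfying (3).

With boundary fields of density $f$, the laws for different $L$ are consistent and define a ground state on the infinite tree. Its law does not change when the centre is moved to a neighbour, because the branch containing the old centre is again built by (1) from $k$ independent branches. We write $E(n)$ for the MEC energy at $o$ in this state.

Let $\nu=\pi*q^{*(k-1)}$. The operator

$$M\phi=k\,\nu*(p\phi)$$

is self-adjoint on $L^2(p\,dx)$. Let $\lambda$ be its largest eigenvalue, and put $\delta=|\lambda-1|$. The equation $\lambda=1$ is the zero temperature dAT condition of [5].

Throughout, $c$ and $C$ are positive constants that depend only on $k$ and $B_0$ and may change from line to line. The symbol $\asymp$ denotes two-sided bounds with such constants.

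**Theorem 1.** *For every cavity solution and every $n\ge1$,*

$$c\,(1+\delta^3n)\le\bar E(n)\le C\,(1+\delta^3n), \tag{4}$$

*and $\bar E(n)/n$ converges as $n\to\infty$. If $\delta>0$, then for all $t\ge0$,*

$$P\big(E(n)<c\,\delta^3n-t\ \text{ for some }n\big)\le3e^{-t/\delta}. \tag{5}$$

**Theorem 2.**

*(a) Let $\pi$ be unimodal, for instance a zero or Gaussian field, and freeze the boundary spins at random. For each $n$, the MEC energy converges in law and in mean, as $L\to\infty$, to that of a cavity solution independent of $n$.*

*(b) In zero field, every cavity solution has $\lambda>1$.*

*(c) Among the cavity solutions for a suitable bounded range of uniform fields, $\lambda$ takes every value in a neighbourhood of $1$.*

Parts (a) and (b) give $\theta_l=1$ for the zero field tree of [2]. Part (c) shows that the critical case of (4), and both of its sides, occur.

## The cavity solution and its eigenvalue

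We write $\langle\phi,\psi\rangle=\int\phi\psi\,dx$. Inequalities between densities hold almost everywhere. Constants $c_R$ may also depend on $R$.

**Lemma 1.** *Let $q_*$ be even, with $r\le q_*\le q$. Define $\nu_*$, $M_*$ and $\lambda_*$ as above, with $q_*$ in place of $q$. Then $\lambda_*\asymp1$, and $\lambda_*$ has an eigenfunction $\psi_*$ such that*

$$\nu_*,\psi_*\le C\ \text{ on }\mathbb R,\qquad r,\nu_*,\psi_*\ge c_R\ \text{ on }[-R,R].$$

*Moreover $\|M_*^j\|_{L^1\to L^1}\le C\lambda_*^j$ for all $j\ge0$.*

*Proof.* The sharp Young inequality [9] and Hölder's inequality give

$$\|f\|_2\le\|q*q\|_2\le A\|q\|_{4/3}^2\le A\|q\|_2,\qquad A=(16/27)^{1/4}<1 .$$

Hence

$$\|pf+r\|_2\le A\|q\|_2+\|\rho\|_2. \tag{6}$$

It follows that $\|q\|_2\le\|\rho\|_2/(1-A)$. Since $\|f\|_\infty\le\|q\|_2^2$, the functions $f$, $q$ and $\nu_*$ are bounded by an absolute constant.

In particular $P(|h|>x_0)\ge1/2$ for a fixed $x_0>0$. Iterating

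$$P(|h|>kx)\ge\tfrac12\big[\tfrac12\,p(x)\,P(|h|>x)\big]^k$$

gives $P(|h|>R)\ge c_R$. This bounds $r$ from below. It also bounds $\nu_*\ge\pi*r^{*(k-1)}$, because $\pi([-2B_0,2B_0])\ge3/4$.

On $L^2(p\,dx)$, the operator $M_*$ is Hilbert–Schmidt, with a positive symmetric kernel. Its norm is therefore $\lambda_*$, with a nonnegative unit eigenfunction $\psi_*$. The bounds on $\nu_*$ give $\lambda_*\asymp1$, and the eigenvalue equation gives $\psi_*\le C$. Half of $\int p\psi_*^2=1$ then comes from a fixed interval, on which $\int p\psi_*\ge c$. The eigenvalue equation now gives $\psi_*\ge c_R$.

Finally, $M_*$ is bounded from $L^1$ to $L^2(p\,dx)$ and from $L^2(p\,dx)$ to $L^1$. This proves the last claim. ∎

We write $\psi$ for the eigenfunction when $q_*=q$.

*Proof of Theorem 2(a).* Frozen spins start the recursion from $q=\rho$. Convolution and (3) preserve symmetric unimodality. If $\xi$ is symmetric and unimodal, then $P(|\xi+u|>x)$ is nondecreasing in $|u|$. Replacing one summand at a time, as in [10], shows that (1) preserves the stochastic order of $|u|$ among such laws.

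The first step decreases $|u|$, since $|u|\le|J|$. The laws of $|u|$ therefore decrease to a limit. By (6) the limit has an $L^2$ density, and by continuity of (1) it solves (3).

The energy $E(n)$ depends only on the disorder in the first $n$ shells and on the cavity fields of shell $n$. It is almost everywhere continuous in these variables, and is at most $2\sum(|J_v|+|B_v|)$, summed over those shells. Convergence in law and in mean follows. ∎

*Proof of Theorem 2(b).* We use the test function $G(x)=\mathbb E[u;u>x]$, familiar from Stein's method. It is even, positive and integrable. In zero field $h=u_1+\dots+u_k$, so

$$k\,\nu*G(x)=k\,\mathbb E[u_1;h>x]=\mathbb E[h;h>x].$$

For $x\ge0$,

$$G(x)=\tfrac12\mathbb E\big[\min(|J|,|h|);\,|J|>x,\,|h|>x\big]<\tfrac12p(x)\,\mathbb E\big[|h|;\,|h|>x\big].$$

Thus $G<p\,(k\nu*G)$ everywhere. Pairing with $\psi$ gives $\langle\psi,G\rangle<\lambda\langle\psi,G\rangle$. ∎

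*Proof of Theorem 2(c).* Consider the even probability densities with variance at most $1$ and $\|q\|_2\le\|\rho\|_2/(1-A)$. They form a weakly compact convex set. The recursion maps this set into itself, continuously in $(B,q)$.

Browder's theorem [11] applies to a continuous family of self-maps of a compact convex set in a locally convex space, indexed by a compact interval. It provides a connected set of fixed points that meets every parameter value. We use it for $B\in[0,B_0]$.

By Lemma 1 and pairing with $p\psi$, we have $\|M^jf\|_1\asymp\lambda^j$. This norm equals $k^j$ times the probability that $|J_v|>|h_v|$ all along a given descending path of $j$ edges, so it is continuous in $(B,q)$. Hence $\ln\lambda$ is a uniform limit of continuous functions.

At $B=0$ we have $\lambda>1$. The Hilbert–Schmidt bound $\lambda^2\le k^2\|q\|_\infty\langle p*p,\nu\rangle$ tends to $0$ as $B\to\infty$, uniformly over solutions. Taking $B_0$ large proves the claim. ∎

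## Excitations and avalanches

Introduce the variables

$$a_v=\sigma_vh_v,\qquad b_v=\sigma_vB_v,\qquad w_v=J_v\sigma_v\sigma_{v^-},\qquad g_v=a_v-w_v .$$

Equations (1) and (2) become

$$a_v+w_v>0,\qquad a_v=b_v+\sum_{i^-=v}x_i,\qquad x_i=\min(a_i,w_i).$$

A *cluster* $S$ is a finite connected set. Its *top* is the vertex nearest to $o$, and $\partial S$ is the set of children of its vertices that lie outside it. Flipping a cluster with top $o$ costs $2\sum_Sb_v+2\sum_{\partial S}w_v$. Eliminating the $b_v$ turns this into $2a_o+2K(S)$, where

$$K(S)=\sum_{v\in S\setminus\{\mathrm{top}\}}g_v^++\sum_{v\in\partial S}g_v^-,\qquad g^\pm=\max(\pm g,0).$$

Let $K_v(n)$ be the minimum of $K$ over clusters of size $n$ with top $v$. Then

$$E(n)=2|h_o|+2K_o(n). \tag{7}$$

Call $v$ *open* if $g_v<0$, which means $|J_v|>|h_v|$, and *closed* otherwise. The *avalanche* $\mathcal A_v$ consists of $v$ and the descendants reached from it through open vertices. A cluster pays for each closed vertex that it adds and for each open vertex that it cuts off.

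Let $\mathbf P$ be the law of the variables in a branch when its top spin is set to $+1$ and the other spins follow (2). The top value $a$ has density $f$. For a child $i$, reversing $J_i$ together with all fields and spins in its branch preserves both the law and our variables. Hence the children are independent, and $w_i$ and the branch of $i$ have joint law

$$2\rho(w)\,\mathbf 1\{a+w>0\}\,dw\,d\mathbf P. \tag{8}$$

The full tree is obtained by giving the top $k+1$ children and conditioning on $a_o>0$, an event of probability $1/2$.

The *profile* of a function $Z\ge0$ of the branch is the density of the measure $\mathbf E[Z;a\in\cdot\,]$. We use the following rule repeatedly. If $Z=\prod_iV_i$ is a product over the children, its profile is $\pi$ convolved with the $k$ densities of $\mathbf E[V_i;x_i\in\cdot\,]$. By (8), such a density equals:

- $p\phi$, if $V_i=\mathbf 1_{\rm open}Z'$ and $Z'$ is a function of the branch of $i$ with profile $\phi$;
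- $rF$, if $V_i=\mathbf 1_{\rm closed}F(w_i)$.

Let $s=\mathbf P(|\mathcal A|=\infty)$, and let $\eta$ be the profile of $\mathbf 1\{|\mathcal A|<\infty\}$. It is even, because $\mathcal A$ depends only on the absolute values $|J_v|$ and $|h_v|$. From now on we take $q_*=r+p\eta$, so that $\eta=\pi*q_*^{*k}$.

We probe large avalanches with a ghost field, as in percolation theory [12]. For $I=\mathbb R$ or $I=[0,1]$, let $\mathcal N_I$ count the vertices $i\in\partial\mathcal A$ with $w_i\in I$. For $0\le t\le1$, set

$$W=e^{-t\mathcal N_I}\,\mathbf 1\{|\mathcal A|<\infty\}.$$

**Lemma 2.**

*(i) $s\asymp(\lambda-1)^+$.*

*(ii) If $t\ge\delta^2$, then $\mathbf E(1-W)\asymp\sqrt t$, and the profile of $1-W$ is at most $C\sqrt t\;\nu*(p+\rho)$.*

*(iii) $\lambda_*\le1-c\delta$.*

*Proof.* Let $\phi$ be the profile of $1-W$, and put

$$\tau=(1-e^{-t})\,r\,\mathbf 1_I,\qquad\gamma=p\phi+\tau,\qquad y=\|\gamma\|_1 .$$

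Since $W$ is a product over children, the rule above gives

$$\phi=\pi*\big[q^{*k}-(q-\gamma)^{*k}\big]=k\nu*\gamma-Q,$$

where the second equality defines $Q$. In particular $\mathbf E(1-W)=1-(1-y)^k\asymp y$. For numbers $t_i\in[0,1]$,

$$t_1t_2\le\sum_it_i-1+\prod_i(1-t_i)\le\sum_{i<j}t_it_j .$$

Therefore $Q\ge\pi*\gamma^{*2}*q^{*(k-2)}$ and $\|Q\|_1\le\binom k2y^2$.

We have $\phi\le Cy$, $\tau\le t\rho$ and $y\ge\|\tau\|_1\ge ct$. Thus

$$\gamma\le Cy\,(p+\rho), \tag{9}$$

so at least half of the mass of $\gamma$ lies in a fixed interval. Lemma 1 then gives

$$\langle\psi,\gamma\rangle\asymp y,\qquad\langle p\psi,Q\rangle\asymp y^2,\qquad\langle\psi,\tau\rangle\asymp t .$$

Pairing $\gamma=p(k\nu*\gamma-Q)+\tau$ with $\psi$ yields

$$\langle p\psi,Q\rangle=(\lambda-1)\langle\psi,\gamma\rangle+\langle\psi,\tau\rangle. \tag{10}$$

At $t=0$, (10) gives $s\le C(\lambda-1)^+$. For $\lambda>1$ and $t>0$ it gives $y\ge c\delta$, and letting $t\downarrow0$ proves (i).

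For $t\ge\delta^2$, (10) gives $y^2\le C(y\sqrt t+t)$ and $t\le C(y^2+y\sqrt t)$. Hence $y\asymp\sqrt t$. With (9) and $\phi\le k\nu*\gamma$, this proves (ii).

If $\lambda\le1$, then $s=0$ and $\lambda_*=\lambda$. If $\lambda>1$, take $t=0$, so that $q=q_*+\gamma$ and

$$\phi\ge k\nu_**\gamma+\pi*\gamma^{*2}*q_*^{*(k-2)} .$$

Pairing with $p\psi_*$ gives $(1-\lambda_*)\langle\psi_*,\gamma\rangle\ge cy^2$. Since $\langle\psi_*,\gamma\rangle\le Cy$ and $y\asymp\delta$, this proves (iii). ∎

Part (iii) is the reason for the linear growth. When $\lambda>1$, an avalanche may be infinite, but the finite avalanches are strictly subcritical.

## The cost of large clusters

We prove (5) and the lower bound in (4). The field $h_o$ has a bounded density, so (7) gives $\bar E(n)\ge2\,\mathbb E|h_o|\ge c$. We may therefore assume $\delta>0$.

We reward each flipped spin by $\mu>0$. This is the coupling to the ground state used in [3], and similar recursions appear for minimal trees and for parking [13]. The point here is to compare it with the finite avalanches.

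Set $X_v^0=0$ if $\mathcal A_v$ is finite and $X^0_v=-\infty$ otherwise. Define

$$X_v^{j+1}=\mu+\sum_{i^-=v}\max\big(-g_i^-,\;X_i^j-g_i^+\big).$$

By induction, $X_v^j\ge X_v^0$, and

$$X_v^j\ge\mu n-K_v(n)\qquad(1\le n\le j). \tag{11}$$

For $\beta\ge1$, write the profile of $e^{\beta X^j}$ as $\eta+\phi_j$. Then $\phi_j\ge0$ and $\phi_0=0$. Put $z_j=\|\phi_j\|_1$, so that $\mathbf E|e^{\beta X^j}-1|\le z_j+s$.

The factor contributed by one child is

$$e^{\beta\max(-g^-,\,X-g^+)}=\mathbf 1_{\rm closed}+\mathbf 1_{\rm open}\,e^{\beta X}+D .$$

Here $D=(e^{\beta(X-g)}-1)^+$ for a closed child, and $D=(e^{-\beta|g|}-e^{\beta X})^+$ for an open one. In both cases

$$0\le D\le e^{-\beta|g|}\,|e^{\beta X}-1| .$$

The variable $X_i^j$ is a function of the branch of $i$ and does not involve $w_i$. Integrating over $w_i$ in (8), and using $4\rho(0)<2$, gives

$$\mathbf ED\le2(z_j+s)/\beta .$$

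By the product rule,

$$\eta+\phi_{j+1}=e^{\beta\mu}\,\pi*(q_*+p\phi_j+d_j)^{*k},\qquad\|d_j\|_1\le2(z_j+s)/\beta .$$

If $z_j\le1$ and $\beta\mu\le1$, expanding the convolution power gives

$$\phi_{j+1}=M_*\phi_j+\mathcal R_j,\qquad\|\mathcal R_j\|_1\le C\Big(\beta\mu+z_j^2+\frac{z_j+s}{\beta}\Big).$$

Lemmas 1 and 2 give $\sum_{l\ge0}\|M_*^l\|_{L^1\to L^1}\le C/\delta$, together with $s\le C\delta$ and $\delta\le C$. For a small constant $\alpha$, choose

$$\beta=\frac1{\alpha^2\delta},\qquad\mu=\alpha^4\delta^3 .$$

Suppose that $z_l\le\alpha\delta$ for all $l\le j$. Then $\|\mathcal R_l\|_1\le C\alpha^2\delta^2$ for these $l$. Since $\phi_{j+1}=\sum_{l\le j}M_*^{j-l}\mathcal R_l$, we get $z_{j+1}\le C\alpha^2\delta\le\alpha\delta$. The bound therefore holds for every $j$.

At the centre, for small $\alpha$,

$$\mathbb E\,e^{\beta X_o^{j+1}}\le2e^{\beta\mu}\big(1+z_j+\|d_j\|_1\big)^{k+1}\le3 .$$

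By (11) and monotone convergence,

$$\mathbb E\exp\Big(\beta\sup_{n\ge1}\,[\mu n-K_o(n)]\Big)\le3 .$$

Markov's inequality gives (5). Jensen's inequality gives

$$\bar E(n)\ge2\,\mathbb E|h_o|+2\alpha^4\delta^3n-2\alpha^2\delta\ln3 .$$

For small $\alpha$ this is the lower bound in (4).

## Construction of cheap clusters

We prove the upper bound by joining large avalanches through barely closed vertices. The sizes of the avalanches first increase, then stay near $\delta^{-2}$, and finally decrease so as to reach the prescribed total.

By invariance, $\kappa(n)=\mathbb EK_v(n)$ is the same for all $v\ne o$. Put $\kappa(0)=0$. The bound $|g_v|\le|h_v|+|J_v|$ gives $\mathbb Eg_v^2\le C$. Attaching clusters below one or two children therefore shows that

$$\bar E(n)\le2\kappa(n-1)+C,\qquad\kappa(n+n'+1)\le\kappa(n)+\kappa(n')+C. \tag{12}$$

Let $m_*=c_0\delta^{-2}$, with a small constant $c_0$, and let $m_*=\infty$ if $\delta=0$. If $m_*<1$, the trivial bound $\kappa(n)\le Cn$ suffices. Otherwise, by (12), it is enough to prove

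$$\kappa(n)\le C\qquad\text{for }n\le m_*^{3/2}. \tag{13}$$

A *port* of a finite avalanche is a vertex $i\in\partial\mathcal A$ with $w_i\in[0,1]$. An *$m$-block* is an avalanche with at most $\Lambda m$ vertices and at least $m$ ports, where $\Lambda$ is a large fixed integer. An $m$-block has at least $m/k$ vertices.

**Lemma 3.** *For suitable $\Lambda$ and $c_0$, and all real $1\le m\le m_*$, the event that $\mathcal A$ is an $m$-block has profile at least $c/\sqrt m$ on $[0,2]$.*

*Proof.* Write $\mathcal N=(k-1)|\mathcal A|+1$, which equals $\mathcal N_{\mathbb R}$ when $\mathcal A$ is finite. Lemma 2(ii) gives $\mathbf P(\mathcal N>x)\le C/\sqrt x$ for $0<x\le\delta^{-2}$. Hence $\mathbf E\min(\mathcal N,m)\le C\sqrt m$.

Let $F$ be the event that $\mathcal N\le(\Lambda-1)m$ and that there are at least $m$ ports. Apply Lemma 2(ii) with $I=[0,1]$ and $t=\alpha/m$. If $c_0\le\min(\alpha,1/\Lambda)$, then

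$$c\sqrt{\alpha/m}\le\mathbf P(F)+\mathbf P\big(\mathcal N>(\Lambda-1)m\big)+t\,\mathbf E\min(\mathcal N,m)\le\mathbf P(F)+\frac{C(\Lambda^{-1/2}+\alpha)}{\sqrt m}.$$

Choosing $\alpha$ small and then $\Lambda$ large gives $\mathbf P(F)\ge c/\sqrt m$.

Since $\mathbf 1_F\le2(1-e^{-\mathcal N/m})$, the profile $\phi_F$ of $F$ is at most $Cm^{-1/2}\,\nu*(p+\rho)$. The variance of $\nu$ is bounded, so $\phi_F$ has mass at least $c/\sqrt m$ in a fixed interval.

Now require the first child to be open and to satisfy $F$, and the other children to be closed. The result is an $m$-block. This event has profile $\pi*r^{*(k-1)}*(p\phi_F)$, which is at least $c/\sqrt m$ on $[0,2]$ by Lemma 1. ∎

*Joining blocks.* A closed vertex affects its ancestors only through $x_i=w_i$. Condition on a finite avalanche, on the variables inside it, and on the weights $w_i$ on its boundary. By (8), the boundary branches are then independent, with laws $\mathbf P(\cdot\mid a>|w_i|)$.

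For $t\le1$, Lemma 3 shows that each port $i$ has conditional probability at least $ct/\sqrt m$ of having $g_i\le t$ and starting an $m$-block. Suppose there are at least $m/2$ ports. Let $T$ be the least $g_i$ among ports that start an $m$-block, with $T=\infty$ if there is none. Then $P(T>t)\le\exp(-c\sqrt m\min(t,1))$. Hence $\mathbb Ee^{-T}$ is at least $c$, and also at least $1-C/\sqrt m$. Together these give

$$\mathbb Ee^{-T}\ge e^{-C/\sqrt m}. \tag{14}$$

Fix a target size $n'$ with $\Lambda\le n'\le m_*^{3/2}$. We choose blocks $0,1,2,\dots$ in turn. Let $\ell_j$ be $n'$ minus the total size of the blocks before block $j$. We stop when $\ell_j<\Lambda$. Otherwise we require block $j$ to be an $m_j$-block, where

$$m_j=\min\big(2^j,\;m_*,\;\ell_j/\Lambda\big).$$

Block $0$ is the avalanche of the top vertex. By Lemma 3, with probability at least $c$ it is a $1$-block and $a\in[1,2]$. Each later block is attached at the cheapest suitable port of the previous one, at cost $T_j$. Since $m_j\le2m_{j-1}$, (14) applies conditionally on the past.

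For every outcome, $\sum_jm_j^{-1/2}\le C$. Indeed:

- The terms with $m_j=2^j$ are bounded by a geometric series.
- There are at most $kn'/m_*$ terms with $m_j=m_*$. They contribute at most $kn'/m_*^{3/2}\le k$.
- A step with $m_j=\ell_j/\Lambda$ multiplies $\ell_j$ by at most $1-1/(k\Lambda)$. These values $m_j\ge1$ decrease geometrically, so their contribution is bounded.

By (14), $\exp\sum_{1\le l\le j}(Cm_l^{-1/2}-T_l)$ is a submartingale. It stops within $n'$ steps, so $\mathbb E\exp(-\sum_jT_j)\ge c$, given a successful block $0$. The union of the blocks has $K=\sum_jT_j$.

Thus, with $\mathbf P$-probability at least $c$, we have $a\in[1,2]$ and the top starts a cluster with $K\le C$ and size in $(n'-\Lambda,n']$.

*Proof of (13).* Call a vertex $i$ *good for $n'$* if $|J_i|<1$ and the event just described holds with $\sigma_i=\operatorname{sgn}h_i$. In that case $|J_i|<|h_i|$, so (2) does force this value of $\sigma_i$. Being good depends only on $J_i$ and on the disorder and cavity fields in the branch of $i$. These events are therefore independent within a shell, and each has probability at least $c$.

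Let $j\ge1$ be the first level below $v$ that contains a vertex good for $n-j$, or at which $n-j<\Lambda$. Then $P(j>l)\le(1-c)^{k^l}$ for $l\ge1$.

If a good vertex is found, join its cluster to $v$ by a path. Complete the size to $n$ with fewer than $\Lambda$ vertices below another child of $v$. If none is found, take any descending path of $n$ vertices. In both cases $K_v(n)\le C+\sum|g_i|$, where the sum runs over the first $j+\Lambda$ levels. By Cauchy–Schwarz,

$$\kappa(n)\le C+C\sum_lk^l\,P(j\ge l-\Lambda)^{1/2}\le C .$$

This proves (13), and with it (4).

*Existence of the slope.* By (12), $\kappa(n-1)+C$ is subadditive, so $\kappa(n)/n$ converges. It remains to reverse the first inequality in (12).

Choose $v$ uniformly at distance $R=1+\lceil3\log_kn\rceil$ from $o$. Move the centre beyond $v$, so that $o$ becomes a descendant of $v$. With probability at least $1-n^{-2}$, the MEC of $o$ avoids $v$. Join it to $v$, and complete the size to $n+R$ along a fixed path through another child of $v$.

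The added vertices lie in a set of at most $2R$ sites chosen independently of the disorder, so their mean cost is at most $CR$. On the exceptional event, use $\|K_v(n+R)\|_2\le C(n+R)$. Flipping a cluster $S$ with top $v$ costs $2(a_v+w_v+K(S))\ge2K(S)$, so

$$2\kappa(n+R)\le\bar E(n)+CR .$$

Hence $\bar E(n)/n$ converges, and Theorem 1 is proved. ∎

## The model on a random regular graph

Consider now a uniform random $(k+1)$-regular graph on $N$ vertices, with Gaussian couplings and zero field. Let $\Delta(D)\ge0$ be the cost of flipping a set $D$ in the ground state. Let $\bar E_N(n)$ be the mean MEC energy at a uniformly chosen site. "With high probability" refers to $N\to\infty$.

**Theorem 3.**

*(a) For large $N$, $\bar E_N(n)\ge c$ for all $1\le n\le N/2$.*

*(b) Let $0<\xi'<\xi\le1/4$ and $0<\omega_N\to0$. Suppose that, with high probability, some set $D$ satisfies $\xi'N\le|D|\le\xi N$ and $\Delta(D)\le\omega_NN$. Then*

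$$\limsup_{n\to\infty}\ \limsup_{N\to\infty}\ \frac{\bar E_N(n)}n\le\frac C{\sqrt{\ln(1/\xi)}} .$$

*In particular, the left side is zero if the hypothesis holds for arbitrarily small $\xi$.*

We use Friedman's theorem [14] in the following form. For some $\vartheta=\vartheta(k)<1$, with high probability all nontrivial eigenvalues of the simple random walk have modulus at most $\vartheta$. Every set of $m\le N/2$ vertices then has at least $cm$ boundary edges.

*Proof of (a).* The flexibility of an edge $e$ [15] is the least $\Delta(D)$ over sets whose boundary contains $e$. It equals $2|J_e-J_e^c|$, where $J_e^c$ depends only on the graph and the other couplings. Call $e$ *$t$-soft* if its flexibility is at most $t$. This has probability at most $Ct$.

If the MEC of $v$ costs at most $t$, deleting the $t$-soft edges leaves $v$ in a component of size at most $N/2$. By expansion, the number of such $v$ is at most $C$ times the number of soft edges. Thus $P(E(n)\le t)\le Ct+o(1)$, which proves (a). ∎

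*Proof of (b).* We cut $D$ into cheap pieces, and then collect pieces near a typical site. Fix a large $n$ and let $m=\lceil\sqrt n\rceil$.

The cost $\Delta(D)$ is the sum of the nonnegative costs of the components of $D$. At most $\sqrt{\omega_N}N$ components cost more than $\sqrt{\omega_N}$. Each of the others has a $\sqrt{\omega_N}$-soft boundary edge. With high probability there are therefore $o(N)$ components. Discard those with fewer than $m$ vertices, so that now $|D|\ge\xi'N/2$. Put $\ell=\ln(N/|D|)$.

We need two union bounds. First, in the configuration model, the expected number of sets of size $d\le N/4$ that span at least $(1+\alpha)d$ edges is at most

$$(eN/d)^d\,2^{(k+1)d}\,(2d/N)^{(1+\alpha)d}.$$

Hence, with high probability, $D$ spans at most $(1+C/\ell)|D|$ edges. Second, Gaussian tails show that, with high probability, any $j$ edges satisfy

$$\sum|J_e|\le Cj\sqrt{\ln\big(e(k+1)N/j\big)} .$$

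Cut a spanning tree of each component into connected pieces with between $m$ and $(k+1)m$ vertices. For large $n$, at most $(C/\ell+1/m)|D|\le C|D|/\ell$ edges join different pieces. Therefore

$$\sum_{\text{pieces }S}\Delta(S)\le\Delta(D)+4\sum_{\text{joining }e}|J_e|\le C|D|/\sqrt\ell .$$

All terms on the left are nonnegative. The pieces that cost at most $\zeta=2C/\sqrt{\ln(1/\xi)}$ per spin thus cover a set $U$ with $|U|\ge\xi'N/4$.

Take $R=O(\ln n)$ with $\vartheta^R\le n^{-2}$. By the spectral bound, the $R$-step walk from $v$ ends in $U$ with probability at least $\xi'/8$, except for a fraction $64n^{-4}/\xi'^2$ of starting sites. It ends at any given vertex with probability at most $n^{-2}+1/N$. For large $n$ and $N$, the ball of radius $R$ around any other site $v$ therefore contains at least $n$ vertices of $U$.

Starting from $\{v\}$, add the cheap pieces that meet this ball one at a time, each with a shortest path to $v$. Stop before the size exceeds $n$, and complete the size to $n$ with at most $(k+1)m+R$ adjacent vertices. The resulting cluster consists of at most $m$ pieces and $O(mR)$ other vertices. It lies within distance $Cm$ of $v$.

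With probability tending to one as $N\to\infty$ and then $n\to\infty$, this neighbourhood is a tree and all its couplings have modulus at most $C\sqrt m$. Fewer than $m$ edges then join the chosen pieces to one another. Thus

$$E(n)\le\zeta n+Cm^{3/2}R=\zeta n+o(n).$$

Comparison with a connected set chosen independently of the couplings shows that $E(n)/n$ is bounded in $L^2$. The exceptional events therefore contribute $o(n)$ to the mean. ∎

## Discussion

On the Cayley tree, saturation of the MEC energy characterizes the dAT point. On both sides of it the energy is linear in $n$, with a slope of order $|\lambda-1|^3$. In zero field the tree has infinite avalanches, but cutting one down to a large finite cluster costs an extensive energy. The linear term in (4) dominates only beyond a size of order $|\lambda-1|^{-3}$. This may explain the plateau seen in [2] on trees of finite depth, although we have not evaluated the constants.

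It follows that the tree cannot be used as an upper bound to obtain $\theta_l=0$ on random graphs. Theorem 3(b) provides a different mechanism. Its hypothesis, for arbitrarily small $\xi$, says that near ground states leave no overlap gap next to overlap one, as expected from continuous RSB. The analogous property of the zero temperature Parisi measure has been proved for the Sherrington–Kirkpatrick model [16]. Under this hypothesis, the energy per flipped spin vanishes on the random graph while remaining positive on the tree.

We have not proved this hypothesis at finite connectivity, nor that the MEC energy is bounded on random graphs. In a nonzero uniform field, Theorem 1 covers every cavity solution, but we have not proved convergence to one from frozen boundary spins. The shape of the optimal clusters also remains open.
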